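\documentclass[a4paper,11pt]{amsart}

\usepackage[english]{babel}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{The moment property with two irreducible denominators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Scheiderer and Schm\"udgen found $3d-2$ linear polynomials in $z_1,\dots,z_d$ such that every positive functional on the $*$-algebra of fractions with these denominators is a moment functional. They asked whether fewer irreducible polynomials can have this property. It is shown that the least possible number is two for every $d\geq 2$, and that the two polynomials can be chosen such that all representing measures are unique. For linear polynomials, the number $3d-2$ is minimal if and only if $d\leq 2$.
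\end{abstract}

\maketitle

\textbf{Key words:} complex moment problem, algebras of fractions, sums of squares

\section{Introduction}

The subject of this paper is the moment problem for rational functions on $\C^d$. By a theorem of T.M. Bisgaard \cite{bisgaard}, each positive linear functional on $\C[z,\ov z,z^{-1},\ov z^{\,-1}]$ is given by a positive measure, although this is false for $\C[z,\ov z]$. In several variables the same effect is obtained by inverting $1+\|z\|^2$, see M. Putinar and F.-H. Vasilescu \cite{pv}. The situation is less clear if, as in Bisgaard's theorem, only \emph{holomorphic} polynomials and their conjugates may be inverted. C. Scheiderer and K. Schm\"udgen \cite[Theorems 10 and 13]{ss} proved that $3d-2$ suitable linear polynomials suffice and that three linear polynomials never suffice for $d=2$. In \cite[Section 4]{ss} they asked whether, for given $d$, the moment property can be achieved with fewer than $3d-2$ irreducible polynomials, and they raised the same question for linear polynomials.

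We answer both questions in all dimensions. Our main result (Theorem \ref{two}) states that for each $d\geq 2$ \emph{two} irreducible polynomials suffice, even if uniqueness of the representing measure is required. This is optimal, since one irreducible polynomial never suffices for $d\geq 2$ (Theorem \ref{one}). For linear polynomials we show that $3d-3$ suffice if $d\geq 3$ and that at least $2d$ are needed if $d\geq 2$ (Theorem \ref{linear}).

The existence proofs use Schm\"udgen's fibre theorem \cite{schm2003}, \cite{schm2017}. In \cite{ss} it is applied to the phases $f_j/\ov{f_j}$ of the denominators, whose fibres are contained in lines. Two phases cannot reduce the dimension that far. Instead we choose the denominators such that new bounded functions appear on every fibre, and we apply the fibre theorem four times in succession.

The following notation is used below. We write $\C[z]$ for $\C[z_1,\dots,z_d]$, $z_j=x_j+iy_j$, and $\T$ for the unit circle. For non-constant $f_1,\dots,f_m\in\C[z]$, let $\cA(f_1,\dots,f_m)$ be the unital $*$-algebra of functions on
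$$
X=\{z\in\C^d: f_1(z)\cdots f_m(z)\neq 0\}
$$
generated by $z_1,\dots,z_d,f_1^{-1},\dots,f_m^{-1}$, with complex conjugation as involution. Its real-valued elements form the real algebra
\begin{align}\label{herm}
\R[x_1,\dots,x_d,y_1,\dots,y_d,|f_1|^{-2},\dots,|f_m|^{-2}],
\end{align}
whose characters are the evaluations at the points of $X$. A \emph{linear} polynomial is a polynomial of degree one, not necessarily homogeneous.

\section{Fibres and uniqueness of representing measures}

In this section $\cB$ denotes a finitely generated commutative unital real algebra. The set $\hat\cB$ of its real characters is identified with a real algebraic set by a choice of generators. A linear functional $L$ on $\cB$ is \emph{positive} if it is nonnegative on the cone $\sum\cB^2$ of sums of squares. A \emph{representing measure} of $L$ is a positive Borel measure $\mu$ on $\hat\cB$ such that each $a\in\cB$ is integrable and $L(a)=\int a\,d\mu$.

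\begin{dfn}
The algebra $\cB$ has the \emph{moment property (MP)} if each positive functional on $\cB$ has a representing measure. It is \emph{perfect} if each positive functional has exactly one representing measure.
\end{dfn}

The second term is borrowed from the theory of $*$-semigroups \cite{bcrsemi}. We say that $\cA(f_1,\dots,f_m)$ has one of these properties if the algebra (\ref{herm}) does. This agrees with the usual definition for $*$-algebras, because the positive functionals on $\cA(f_1,\dots,f_m)$ are the complex linear extensions of those on (\ref{herm}).

A set $Z\subseteq\hat\cB$ is \emph{algebraic} if it is the zero set of an ideal of $\cB$. The restrictions of the elements of $\cB$ to $Z$ then form a quotient algebra $\cB_Z$ with character set $Z$. We say that $Z$ has (MP), or is perfect, if this holds for $\cB_Z$. Single points are perfect. The \emph{fibres} in $Z$ of a tuple $h=(h_1,\dots,h_n)$ of elements of $\cB$ are the non-empty sets among the algebraic sets
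$$
Z_\lambda=\{x\in Z:h(x)=\lambda\},\qquad \lambda\in\R^n.
$$

We need the following case of the fibre theorem for finitely generated algebras \cite{schm2017}, see also \cite[Theorem 13.10]{book}.

\begin{thm}\label{fibre}
Let $Z\subseteq\hat\cB$ be algebraic and let $h_1,\dots,h_n\in\cB$ be bounded on $Z$. If all fibres of $h=(h_1,\dots,h_n)$ in $Z$ have (MP), then $Z$ has (MP).
\end{thm}

Both parts of the next proposition follow from standard arguments. For the use of disintegration in uniqueness questions see \cite{ps}.

\begin{prop}\label{perfect}
(i) If $\cB$ has (MP) (resp. is perfect), then the same holds for each quotient algebra of $\cB$. In particular, both properties pass to algebraic subsets.\\
(ii) Let $Z$ and $h$ be as in Theorem \ref{fibre}. If all fibres of $h$ in $Z$ are perfect, then $Z$ is perfect.
\end{prop}

\begin{proof}
(i): Let $\cI$ be an ideal with generators $a_1,\dots,a_k$. A positive functional $L$ on $\cB/\cI$ lifts to a positive functional $L'$ on $\cB$. Since $L'(\sum_j a_j^2)=0$, each representing measure of $L'$ is concentrated on the zero set of $\cI$, which is the character set of $\cB/\cI$. So $L$ and $L'$ have the same representing measures.

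(ii): Existence follows from Theorem \ref{fibre}. Let $\mu_1,\mu_2$ be measures on $Z$ which represent the same functional. For $a\in\cB$ the images $h_*(a\mu_1)$ and $h_*(a\mu_2)$ are finite signed measures on $\R^n$ with compact support and equal moments. Hence they coincide. In particular, $h_*\mu_1=h_*\mu_2=:\nu$.

We disintegrate $\mu_k=\int\mu_{k,\lambda}\,d\nu(\lambda)$, $k=1,2$, where $\mu_{k,\lambda}$ is a probability measure on $Z_\lambda$ for $\nu$-almost all $\lambda$. Then $\lambda\mapsto\int a\,d\mu_{k,\lambda}$ is the density of $h_*(a\mu_k)$ with respect to $\nu$. The vector space $\cB$ has a countable basis. Therefore, for $\lambda$ outside a single null set, all $a\in\cB$ are integrable with respect to $\mu_{1,\lambda}$ and $\mu_{2,\lambda}$, with equal integrals. As $Z_\lambda$ is perfect, $\mu_{1,\lambda}=\mu_{2,\lambda}$ for these $\lambda$. Thus $\mu_1=\mu_2$.
\end{proof}

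These results also apply to complex-valued bounded elements of $\cA(f_1,\dots,f_m)$, by passing to real and imaginary parts. The phases $f_j/\ov{f_j}$ are such elements. Their fibres in $X$ are the non-empty sets $X\cap E_\alpha$, where
\begin{align}\label{Ealpha}
E_\alpha=\{z\in\C^d: f_j(z)\in\alpha_j\R\ \text{ for } j=1,\dots,m\},\qquad \alpha\in\T^m .
\end{align}

\section{A moment theorem with two denominators}

Let $d\geq 2$. We define
\begin{align}\label{deff}
P=\prod_{j=1}^d(z_j^3-1),\qquad Q=\prod_{j=1}^d(z_j^3+1),\qquad f=1+(P-1)Q.
\end{align}
For $c=(c_1,c_2,c_3)\in\C^3$ put $c_0=1-c_1-c_2-c_3$, $\pi_c(w)=\sum_{k=0}^3c_kw^{3k}$ and
\begin{align}\label{defg}
g_c=P-1+\pi_c(f)=P+\sum_{k=1}^3c_k\,(f^{3k}-1).
\end{align}
The construction rests on the two relations
\begin{align}
Q\,\big(g_c-\pi_c(f)\big)&=f-1,\label{rel1}\\
g_c(z)&=P(z)\quad\text{whenever } f(z)=1.\label{rel2}
\end{align}

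\begin{lem}\label{irreducible}
The polynomial $f$ is irreducible, and $g_c$ is irreducible for all $c$ in a non-empty Zariski open subset of $\C^3$.
\end{lem}

\begin{proof}
Write $P=(z_1^3-1)P_1$ and $Q=(z_1^3+1)Q_1$. Then
$$
f=P_1Q_1\,z_1^6-Q_1\,z_1^3+(1-Q_1-P_1Q_1).
$$
The three coefficients have no common factor in $\C[z_2,\dots,z_d]$. The prime $z_2+1$ divides the first two but not the last, and its square does not divide the first. Eisenstein's criterion, with the order of the coefficients reversed, shows that $f$ is irreducible.

For $g_c$ we use Bertini's theorem \cite[Chapter I, \S 6]{jouanolou}: if a morphism from a smooth irreducible complex variety to a projective space has an image of dimension at least two, then the inverse image of a general hyperplane is reduced and irreducible. Let $F_0=P$ and $F_k=f^{3k}-1$ for $k=1,2,3$. The irreducible factors of $P$ are $z_j-\zeta$ with $\zeta^3=1$. On the hyperplane $z_j=\zeta$ the function $f=1-Q$ is not constant, because $d\geq 2$. Hence $F_0$ and $F_1$ are coprime, and the common zero set $N$ of $F_0,\dots,F_3$ has codimension at least two.

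The polynomials $P$ and $f$ are algebraically independent. Indeed, suppose that $H(P,f)=0$ for a polynomial $H\neq0$. After cancelling a power of the first variable we have $H(0,\cdot)\neq 0$. Then $f$ takes only finitely many values on the hyperplane $z_1=1$, which is a contradiction.

The field generated by the quotients $F_k/F_l$ contains $f^3=F_2/F_1-1$ and hence also $P$. So the morphism $(F_0:\dots:F_3)$ on $\C^d\setminus N$ has an image of dimension at least two. By Bertini's theorem, a general linear combination of $F_0,\dots,F_3$ has a reduced and irreducible divisor on $\C^d\setminus N$. Since $N$ contains no hypersurface, such a combination is an irreducible polynomial. Normalizing the coefficient of $F_0$ to be $1$ gives the assertion.
\end{proof}

We call $c\in\C^3$ \emph{admissible} if for all $\alpha,\beta\in\T$ at least two of the four numbers
\begin{align}\label{four}
\ov\beta\,\alpha^{3k}c_k,\qquad k=0,1,2,3,
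\end{align}
are not real.

\begin{lem}\label{admissible}
The admissible points form a non-empty open subset of $\C^3$. If $c$ is admissible and $\alpha,\beta\in\T$, then the real polynomial
\begin{align}\label{defr}
r(t)=\sum_{k=0}^3\im\big(\ov\beta\,\alpha^{3k}c_k\big)\,t^{3k}
\end{align}
factors in $\R[t]$ as $r=r_0r_+$, where $r_0\neq 0$ and $r_+$ has degree two and is strictly positive on $\R$.
\end{lem}

\begin{proof}
The set of all $(c,\alpha,\beta)$ for which at least three of the numbers (\ref{four}) are real is closed in $\C^3\times\T^2$. Since $\T^2$ is compact, its projection to $\C^3$ is closed. So the admissible set is open.

It contains the point given by $(c_0,c_1,c_2,c_3)=(2+2i)^{-1}(1,1,i,i)$. To see this, assume that three of the numbers (\ref{four}) are real. Their indices include one of the pairs $\{0,1\}$, $\{2,3\}$, so $\alpha^3=\pm1$. They also include an index from the other pair. Hence two of the three real numbers have the quotient $\pm i$, which is impossible.

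If $c$ is admissible, then $r$ has at least two non-zero coefficients, so it has a complex zero $t_0\neq 0$. Being a polynomial in $t^3$, it also vanishes at $e^{2\pi i/3}t_0$. One of these two zeros is not real, and its minimal polynomial over $\R$ can be taken as $r_+$.
\end{proof}

We now come to the main result of the paper.

\begin{thm}\label{two}
For each $d\geq 2$ there are two irreducible polynomials $f,g\in\C[z_1,\dots,z_d]$ such that every positive linear functional on $\cA(f,g)$ has a unique representing measure. More precisely, if $f$ and $g_c$ are given by (\ref{deff}) and (\ref{defg}), then $\cA(f,g_c)$ is perfect for all admissible $c$.
\end{thm}

\begin{proof}
A non-empty Zariski open set is dense in $\C^3$. By Lemmas \ref{irreducible} and \ref{admissible} there is therefore an admissible $c$ for which $g_c$ is irreducible, so it suffices to prove the last assertion. Fix an admissible $c$ and write $g=g_c$ and $X=\{z\in\C^d:f(z)g(z)\neq0\}$.

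\smallskip
\emph{Step 1: Each fibre $Y_\lambda=\{z\in X:f(z)=\lambda\}$ is perfect.}

If $\lambda\neq1$, then $Q\cdot(P-1)(\lambda-1)^{-1}=1$ on $Y_\lambda$. If $\lambda=1$, then $P\cdot g^{-1}=1$ on $Y_\lambda$ by (\ref{rel2}). So there is an $\varepsilon\in\{1,-1\}$ such that $\prod_j(z_j^3-\varepsilon)$ is invertible in the $*$-algebra of restrictions of $\cA(f,g)$ to $Y_\lambda$. Its linear factors and their conjugates are then invertible too. Hence this $*$-algebra contains the functions
\begin{align}\label{phases}
\frac{z_j-\zeta}{\ov{z_j}-\ov\zeta}\,,\qquad j=1,\dots,d,\quad \zeta^3=\varepsilon,
\end{align}
which have modulus one.

Now we argue as in \cite[Example 9]{ss}. On a fibre of the functions (\ref{phases}), the coordinate $z_j$ lies on three fixed real lines in $\C$, one through each cube root of $\varepsilon$. If $z_j$ took two different values, these lines would coincide and the three roots would be collinear. Thus all fibres are points, and $Y_\lambda$ is perfect by Proposition \ref{perfect}(ii).

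\smallskip
\emph{Step 2: Each fibre $Z=\{z\in X: f(z)\in\alpha\R,\ g(z)\in\beta\R\}$, where $\alpha,\beta\in\T$, is perfect.}

Put $s=\re(\ov\alpha f)$, so that $f=\alpha s$ on $Z$, and let $r=r_0r_+$ be as in Lemma \ref{admissible}. Since $\ov\beta g$ is real on $Z$, we have there
$$
\im\big(\ov\beta\,(g-\pi_c(f))\big)=-r(s).
$$
Together with (\ref{rel1}) this yields
\begin{align}\label{estimate}
|Q|\,|r(s)|\leq |Q|\,|g-\pi_c(f)|=|f-1|\leq 1+|s|\qquad\text{on } Z.
\end{align}
Consider the elements $h_1=Q\,r_0(s)$ and $h_2=s\,h_1$ of $\cA(f,g)$. By (\ref{estimate}),
$$
|h_1|\leq\frac{1+|s|}{r_+(s)}\,,\qquad |h_2|\leq\frac{|s|+s^2}{r_+(s)}\qquad\text{on } Z.
$$
Because $r_+$ is a strictly positive polynomial of degree two, $h_1$ and $h_2$ are bounded on $Z$.

Let $W$ be a fibre of $(h_1,h_2)$ in $Z$. If the constant value of $h_1$ on $W$ is not zero, then $s=h_2/h_1$ is constant on $W$. If it is zero, then at each point of $W$ either $r_0(s)=0$, or $Q=0$ and hence $f=1$. In both cases $f$ takes only finitely many values on $W$, so it is bounded on $W$. The fibres of $f$ in $W$ are algebraic subsets of the sets $Y_\lambda$. They are perfect by Step 1 and Proposition \ref{perfect}(i). Proposition \ref{perfect}(ii) now shows first that each $W$ is perfect and then that $Z$ is perfect.

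\smallskip
The sets $Z$ of Step 2 are the fibres in $X$ of the bounded elements $f/\ov f$ and $g/\ov g$. A last application of Proposition \ref{perfect}(ii) shows that $X$ is perfect.
\end{proof}

\noindent Remarks.\\
1. Uniqueness also gives control of the support. Let $L$ be a positive functional on $\cA(f,g)$ with representing measure $\mu$, and let $q$ be a real-valued element such that $L(q\,\cdot)$ is positive, with representing measure $\nu$. Denote by $q_\pm$ the positive and negative parts of $q$. The measures $q_+\mu$ and $q_-\mu+\nu$ represent the same functional, so they are equal. Hence $q_-\mu=0$, that is, $q\geq0$ on the support of $\mu$.

2. We have $\deg f=6d$ and $\deg g_c\leq 54d$. Linear growth in $d$ cannot be avoided. Indeed, suppose that $F=f_1\cdots f_m$ has degree less than $d$ and fix $z\in X$. The coefficients of $F(z+tv)-F(z)$ as a polynomial in $t$ are at most $d-1$ forms of positive degree in $v\in\C^d$, so they have a common zero $v\neq 0$. All $f_j$ are constant on the line $z+\C v$. Thus the algebra (\ref{herm}) has a real polynomial algebra in two variables as a quotient, and (MP) fails.

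\section{The case of one denominator}

An ideal is called \emph{real} if it contains $q_1,\dots,q_k$ whenever it contains $\sum_jq_j^2$. For a real polynomial $q$ let $q^+$ be its homogeneous part of highest degree, and put $0^+=0$. Recall that the Motzkin form
$$
M(t_1,t_2,t_3)=t_1^4t_2^2+t_1^2t_2^4+t_3^6-3t_1^2t_2^2t_3^2
$$
and the polynomial $M(t_1,t_2,1)$ are nonnegative, but not sums of squares of polynomials \cite[Section 1.2]{marshall}.

The next proposition combines the usual proof of closedness by degree bounds, see \cite{powers}, with the localization argument of \cite[Proposition 12]{ss}. The case $b=0$ is contained in \cite{ss}.

\begin{prop}\label{obstruction}
Let $b\in\R[t_1,\dots,t_n]$ be such that the ideal $(b^+)$ is real, and put $\cR=\R[t_1,\dots,t_n]/(b)$. Suppose that $a\in\cR$ is not a zero divisor and that the ideal $a\cR$ is real. If some $p\in\cR$ is nonnegative on $\hat\cR$ but not in $\sum\cR^2$, then $\cS=\cR[a^{-1}]$ does not have (MP).
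\end{prop}

\begin{proof}
Let $\cR_e$ be the image in $\cR$ of the polynomials of degree at most $e$. Since $(bw)^+=b^+w^+$, a polynomial $q$ is a representative of least degree of a non-zero class if and only if $q^+\notin(b^+)$. Let $q_1,\dots,q_k$ be such representatives and let $e$ be the largest of their degrees. As $(b^+)$ is real,
$$
\Big(\sum\nolimits_j q_j^2\Big)^+=\sum\nolimits_{\deg q_j=e}(q_j^+)^2\notin(b^+).
$$
So the class of $\sum_jq_j^2$ is not zero and has no representative of degree less than $2e$.

Let $v_1,\dots,v_l$ be a basis of $\cR_e$. By the preceding, the map $G\mapsto\sum_{j,k}G_{jk}v_jv_k$ sends the positive semidefinite matrices onto $\cR_{2e}\cap\sum\cR^2$, and it does not vanish on the compact set of those of trace one. Therefore $\cR_{2e}\cap\sum\cR^2$ is closed in $\cR_{2e}$.

Next, $\cR\subseteq\cS$ and $\cR\cap\sum\cS^2=\sum\cR^2$. Indeed, if $a^{2k}q=\sum_jq_j^2$ in $\cR$ with $k\geq1$, then all $q_j$ lie in $a\cR$. We can cancel $a^2$ and repeat the argument.

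Each finite-dimensional subspace of $\cS$ lies in some space $a^{-2k}\cR_{2e}$, and this space meets $\sum\cS^2$ in the closed set $a^{-2k}(\cR_{2e}\cap\sum\cR^2)$. Since $\cS$ has countable dimension, $\sum\cS^2$ is closed in the finest locally convex topology \cite[Proposition A.28]{book}. It does not contain $p$. By the separation theorem there is a positive functional $L$ on $\cS$ with $L(p)<0$, and such a functional has no representing measure.
\end{proof}

\begin{thm}\label{one}
If $d\geq2$ and $f\in\C[z_1,\dots,z_d]$ is irreducible, then $\cA(f)$ does not have (MP).
\end{thm}

\begin{proof}
Write $f=a+ib$ with $a,b\in\R[x,y]$, the real polynomial algebra in $n=2d$ variables, and put $\cR=\R[x,y]/(b)$. The quotient of $\R[x,y,(a^2+b^2)^{-1}]$ by the ideal generated by $b$ is $\cR[a^{-1}]$. By Proposition \ref{perfect}(i) it suffices to verify the assumptions of Proposition \ref{obstruction}.

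The form $b^+$ is the imaginary part of the leading form of $f$. It is non-zero and harmonic. We use an observation of M. Brelot and G. Choquet \cite{brelot}. Suppose that $b^+=uv$ with a non-constant form $u\geq0$. A harmonic form is orthogonal on the unit sphere to all polynomials of lower degree. Hence the integral of $b^+v=uv^2$ over the sphere vanishes, which is absurd. It follows that $b^+$ has no multiple factors and that each of its irreducible factors changes sign. Each such factor generates a real ideal \cite[Theorem 4.5.1]{bcr}, and so does their product $b^+$.

A common factor of $a$ and $b$ would divide both $f$ and $\ov f$ in $\C[z,\ov z]$. These are polynomials in disjoint sets of variables. So $a$ and $b$ are coprime, and $a$ is not a zero divisor of $\cR$. The complexification of $\R[x,y]/(a,b)$ is
$$
\C[z]/(f)\,\otimes_\C\,\C[\ov z]/(\ov f).
$$
Since $f$ is irreducible and $\C$ is algebraically closed, this is an integral domain of dimension $2d-2$. Thus $(a,b)$ is a prime ideal of dimension $2d-2$. It is contained in the vanishing ideal of the set $\{f=0\}\subseteq\R^{2d}$, which has the same dimension \cite[Section 2.8]{bcr}. Hence the two ideals are equal. Vanishing ideals are real, so $a\cR$ is real.

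The element $p$ is found as in \cite[Section 6]{scheiderer}. Choose a zero of $f$ at which $df\neq0$. There $b=0$, and $db\neq0$ by the Cauchy--Riemann equations. Take real affine coordinates $t_1,\dots,t_n$ centred at this point such that $(\partial b/\partial t_n)(0)\neq0$. Solving $b=0$ for $t_n$ gives a homomorphism $\cR\to\R[[t_1,\dots,t_{n-1}]]$ which fixes $t_1,\dots,t_{n-1}$. Note that $n-1\geq3$. If $p=M(t_1,t_2,t_3)$ were in $\sum\cR^2$, it would be a sum of squares of power series. Comparing the terms of lowest order, we would obtain $M$ as a sum of squares of cubic forms, a contradiction.
\end{proof}

By Theorems \ref{two} and \ref{one}, \emph{the least number of irreducible polynomials $f_1,\dots,f_m$ for which $\cA(f_1,\dots,f_m)$ has the moment property is equal to two for every $d\geq2$.} For $d=1$ it is equal to one by Bisgaard's theorem.

\section{The case of linear denominators}

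From now on $f_1,\dots,f_m$ are linear. Then each non-empty set $E_\alpha$ in (\ref{Ealpha}) is a real affine subspace of $\C^d$, given by $m$ real equations. The following criterion is implicit in \cite[Propositions 2 and 12]{ss}.

\begin{lem}\label{criterion}
The $*$-algebra $\cA(f_1,\dots,f_m)$ has (MP) if and only if $\dim_\R E_\alpha\leq1$ for all $\alpha\in\T^m$ such that $E_\alpha$ meets $X$.
\end{lem}

\begin{proof}
Suppose that $E_\alpha\cong\R^k$ meets $X$. The restrictions of $\ov{\alpha_j}f_j$ to $E_\alpha$ are non-zero real affine functions. So the algebra of the fibre $X\cap E_\alpha$ is $\R[t_1,\dots,t_k,a^{-1}]$, where $a$ is a product, possibly empty, of pairwise non-proportional linear polynomials. The ideal $(a)$ is real.

If $k\geq2$, this algebra does not have (MP), by Proposition \ref{obstruction} with $b=0$ and $p=M(t_1,t_2,1)$. If $k\leq1$, each nonnegative element is a sum of squares, as is seen on multiplying by an even power of $a$. Then (MP) holds by Haviland's theorem \cite[Theorem 1.14]{book}. The assertion follows from Proposition \ref{perfect}(i) and Theorem \ref{fibre}.
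\end{proof}

\begin{thm}\label{linear}
(i) Let $d\geq3$ and $\omega=e^{2\pi i/3}$. If $f_1,\dots,f_{3d-3}$ are the polynomials
\begin{gather}
z_1,\quad z_2,\quad z_3,\quad z_2+z_3+1,\quad z_3+z_1+\omega,\quad z_1+z_2+\omega^2,\label{six}\\
z_j-1,\quad z_j-\omega,\quad z_j-\omega^2\qquad(j=4,\dots,d),\nonumber
\end{gather}
then $\cA(f_1,\dots,f_{3d-3})$ has (MP).\\
(ii) If $d\geq2$ and $m\leq2d-1$, then $\cA(f_1,\dots,f_m)$ does not have (MP) for any linear polynomials $f_1,\dots,f_m$.
\end{thm}

\begin{proof}
(i): As in Step 1 of the proof of Theorem \ref{two}, the coordinates $z_4,\dots,z_d$ are constant on each $E_\alpha$. By Lemma \ref{criterion} we may therefore assume that $d=3$. Suppose that some $E_\alpha$ contains a plane $w+\R u+\R v$, where $u,v\in\C^3$ are linearly independent over $\R$.

For $\xi\in\R^3$ write $\xi\cdot z=\sum_j\xi_jz_j$. The linear parts of the polynomials (\ref{six}) are the forms $\xi\cdot z$, where $\xi$ runs through the unit vectors $e_j$ and the sums $e_j+e_k$, $j<k$. For each of these six vectors, $\xi\cdot u$ and $\xi\cdot v$ lie on a common real line through $0$. So the real quadratic form $\xi\mapsto\im\big(\,\ov{\xi\cdot u}\ (\xi\cdot v)\big)$ vanishes at all six vectors, and hence identically. With $u=u'+iu''$ and $v=v'+iv''$, where $u',u'',v',v''\in\R^3$, this means that
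\begin{align}\label{product}
(\xi\cdot u')(\xi\cdot v'')=(\xi\cdot u'')(\xi\cdot v')\qquad\text{for all }\xi\in\R^3.
\end{align}
If $u'$ and $u''$ were linearly independent, unique factorization would give $v'=\tau u'$ and $v''=\tau u''$ for some $\tau\in\R$, that is, $v=\tau u$. Hence $u\in\gamma\R^3$ for some $\gamma\in\T$. Identity (\ref{product}) also holds for $\ov\gamma u,\ov\gamma v$ in place of $u,v$, and it shows that $v\in\gamma\R^3$.

The six vectors $\xi$ are pairwise non-proportional, so at most one of them is orthogonal to both $\ov\gamma u$ and $\ov\gamma v$. Thus at least five of the polynomials (\ref{six}) are not constant on our plane. For each of these we have $\alpha_j\R=\gamma\R$ and therefore $f_j(w)\in\gamma\R$. Put $\eta_j=\im(\ov\gamma w_j)$ and $\kappa_j=\im(\ov\gamma\omega^{j-1})$ for $j=1,2,3$. Then at least five of the six numbers
$$
\eta_1,\quad\eta_2,\quad\eta_3,\quad\eta_2+\eta_3+\kappa_1,\quad\eta_3+\eta_1+\kappa_2,\quad\eta_1+\eta_2+\kappa_3
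$$
vanish. If all $\eta_j$ vanish, then two of the $\kappa_j$ vanish. If, say, $\eta_1\neq0$, then $\kappa_1=0$ and $\kappa_2=\kappa_3$. Since $\kappa_1+\kappa_2+\kappa_3=0$, in both cases all $\kappa_j$ are zero. But $1$ and $\omega$ cannot both lie in $\gamma\R$. So no $E_\alpha$ contains a plane, and Lemma \ref{criterion} applies.

(ii): First suppose that the linear parts of $f_1,\dots,f_m$ are linearly independent over $\C$. Then $m\leq d$, and each $E_\alpha$ which meets $X$ has dimension at least $2d-m\geq2$.

Otherwise we renumber such that the linear parts of $f_1,\dots,f_k$ form a minimal dependent family. Multiplying the $f_j$ by non-zero constants does not change the algebra, so we can assume that $f_1+\dots+f_k$ is a real constant. Extend $f_1,\dots,f_{k-1}$ to a system of complex affine coordinates of $\C^d$. The polynomial $f_1\cdots f_m$ does not vanish at all points with real coordinates. Hence there is a $w\in X$ at which $f_1,\dots,f_k$ are real. Choose $\alpha\in\T^m$ such that $\alpha_1=\dots=\alpha_k=1$ and $w\in E_\alpha$. The $k$-th equation of $E_\alpha$ follows from the first $k-1$ equations, so $\dim_\R E_\alpha\geq2d-(m-1)\geq2$.

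In both cases (MP) fails by Lemma \ref{criterion}.
\end{proof}

\noindent Remark. Let $\ell(d)$ be the least number of linear denominators which give (MP). The values $\ell(1)=1$ and $\ell(2)=4$ are known from \cite{bisgaard} and \cite{ss}. Theorem \ref{linear} gives $2d\leq\ell(d)\leq3d-3$ for $d\geq3$. Thus $\ell(d)=3d-2$ holds if and only if $d\leq2$, and $\ell(3)=6$. We do not know the exact value of $\ell(d)$ for $d\geq4$.

\end{document}
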